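\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\mathrm{pa}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\de}{\mathrm{de}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The computational complexity of\\ optimal transport for causal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

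\begin{document}
\maketitle

\begin{abstract}
We classify all directed acyclic graphs $G$ by the complexity of computing the $G$-causal Wasserstein distance between two finitely supported causal models. There are three regimes. If $G$ has no v-structure, the distance can be computed in polynomial time. If $G$ contains a configuration that we call a bypass, it is NP-hard to approximate within a fixed additive error. For all remaining graphs, exact computation is NP-hard, but every additive accuracy can be reached in quasi-polynomial time. For fixed accuracy and inputs of length $N$, our algorithm takes time $\exp(O((\log N)^{2^{s+1}}))$, where $s$ is the largest number of common ancestors of two incomparable vertices. Under the Exponential Time Hypothesis, no graph in this middle regime admits a polynomial-time approximation scheme, and for every $s$ there is a graph for which the exponent $2^{s+1}$ is optimal. The lower bounds hold already for real-valued variables and the usual $\ell^p$-distance.
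\end{abstract}

\section{Introduction}

Optimal transport owes much of its practical success to the fact that it can be computed. For finitely supported measures, Kantorovich's problem is a linear program. Its adapted version for stochastic processes can be solved by backward induction \cite{PP,BBLZ}, and numerical methods for it are under active development; see e.g.\ \cite{EP,EK}.

Cheridito and Eckstein \cite{CE} extended the theory to causal models on a directed acyclic graph (DAG) $G$. Their distance $W_{G,p}$ controls average treatment effects, which the standard Wasserstein distance does not, and Visentin and Cheridito \cite{VC} showed that it also controls the values of causal optimization problems. However, the admissible couplings are subject to non-linear conditional independence constraints. The numerical counterexample in \cite{CE} relies on a general-purpose solver, and the generative models of \cite{VC} are trained through an upper bound by relative entropy. To our knowledge, it has not been known for which graphs the distance can be efficiently computed or approximated.

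We answer this question for every fixed DAG. Exact computation takes polynomial time if $G$ has no v-structure and is NP-hard otherwise. The boundary for approximation lies elsewhere. It is given by a bypass, a configuration in which information about a variable reaches a common effect by going around a descendant that cannot observe this variable. Graphs with a bypass are NP-hard even at a fixed additive accuracy. All other graphs admit a quasi-polynomial approximation scheme. Within this class we find an infinite hierarchy: under the Exponential Time Hypothesis (ETH), each of the running times
\[
\exp((\log N)^2),\quad \exp((\log N)^4),\quad \exp((\log N)^8),\quad \dots
\]
is the true complexity for some graph, up to $o(1)$ in the exponent of $\log N$.

The algorithm removes one vertex at a time. It replaces the vertex by its best response to a small sample of the variables it cannot see, and it treats the sample as a set of new decision variables with fewer parents. The matching lower bound reverses this step. It takes the square root of the length of all answers in a multi-player game at the price of one more player.

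The paper has the following structure. Section \ref{sec:def} contains the definitions, examples and a discussion of related work. The main results are Theorems \ref{thm:main} and \ref{thm:tight} in Section \ref{sec:main}, and Corollary \ref{cor:general} gives the classification for arbitrary cost functions. We construct the algorithms in Section \ref{sec:alg} and prove the lower bounds in Section \ref{sec:lower}. A probabilistic lemma is deferred to Appendix \ref{app}.

\section{Notation and definitions}\label{sec:def}

\subsection{Graphs, v-structures and bypasses}

Let $G=(V,E)$ be a DAG on $V=\{1,\dots,n\}$ that is sorted, so that $i\to j$ implies $i<j$. We write $\pa_i$, $\an_i$ and $\de_i$ for the parents, ancestors and descendants of $i$. None of these sets contains $i$. A set is \emph{ancestral} if it contains the parents of all its elements. We call $G$ \emph{transitive} if $\pa_i=\an_i$ for all $i$, and denote its transitive closure by $G^*$. Two vertices \emph{meet}, written $i\sim j$, if $\{i\}\cup\de_i$ and $\{j\}\cup\de_j$ intersect.

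\begin{definition}
A \emph{v-structure} is a pair of distinct non-adjacent vertices with a common child. A \emph{bypass} is a triple $(r,w,i)$ such that
\[
r\to w,\qquad r\in\an_i\setminus\pa_i,\qquad w\notin\an_i \qquad\text{and}\qquad w\sim i .
\]
We denote by $s(G)$ the maximum of $|\an_i\cap\an_j|$ over distinct vertices $i,j$ neither of which is an ancestor of the other, with $s(G)=0$ if there are no such vertices. We set $\kappa(G)=2^{s(G)+1}$.
\end{definition}

\begin{remark}\label{rem:nested}
A graph without v-structures has no bypass. Indeed, in such a graph the largest parent $w^-$ of a vertex $w$ satisfies
\begin{equation}\label{eq:perfect}
\pa_w\subseteq\{w^-\}\cup\pa_{w^-}.
\end{equation}
So the ancestors of $w$ form a chain $w^-,w^{--},\dots$, and of two distinct vertices that meet, one is an ancestor of the other. If $(r,w,i)$ were a bypass, $i$ would lie on the chain of $w$. Since $r<i$, repeated use of \eqref{eq:perfect} would give $r\in\pa_i$, a contradiction.
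\end{remark}

\subsection{Models, couplings and policies}

An \emph{instance} consists of non-empty finite sets $\cX_i,\cY_i$, causal mechanisms $\mu_i(\cdot\mid x_{\pa_i})$ on $\cX_i$ and $\nu_i(\cdot\mid y_{\pa_i})$ on $\cY_i$, and a cost function. Mechanisms and costs are given as rational tables, and $N$ denotes the total bit length. The two models are $\mu=\prod_i\mu_i$ and $\nu=\prod_i\nu_i$. We write $z_i=(x_i,y_i)\in\cZ_i=\cX_i\times\cY_i$ and let
\[
\cK_i(z_{\pa_i})=\Pi\big(\mu_i(\cdot\mid x_{\pa_i}),\,\nu_i(\cdot\mid y_{\pa_i})\big)
\]
be the polytope of couplings of the two mechanisms.

\begin{definition}
A \emph{$G$-policy} is a family of kernels $\pi_i(\cdot\mid z_{\pa_i})\in\cK_i(z_{\pa_i})$, $i\in V$. A \emph{$G^*$-policy} is a family of kernels $\pi_i(\cdot\mid z_{\an_i})\in\cK_i(z_{\pa_i})$, $i\in V$. The cost of a policy is the expected cost under $\pi=\prod_i\pi_i$.
\end{definition}

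By \cite[Corollary 3.5]{CE}, the $G$-bicausal couplings of $\mu$ and $\nu$ are exactly the products of $G$-policies. This is the only property of them that we use.

A cost is \emph{local} if it has the form $c(z)=\sum_i c_i(z_i,z_{\pa_i})$ with $0\le c_i\le1$. The main example is $\cX_i,\cY_i\subseteq[0,1]\cap\mathbb Q$ and $c_i=|x_i-y_i|^p$ for an integer $p\ge1$. The minimal cost of a $G$-policy is then $W_{G,p}^p(\mu,\nu)$, the $p$-th power of the $G$-causal Wasserstein distance for the $\ell^p$-metric on $[0,1]^n$.

Throughout, $G$ and $p$ are fixed, and constants may depend on them. ETH asserts that deterministic algorithms for 3SAT need time exponential in the number of variables. By \cite{IPZ}, it rules out time $2^{o(\ell)}$ for formulas with $\ell$ clauses.

\subsection{Special cases and related concepts}

\subsubsection{Examples}
Markov chains of any order, complete DAGs, empty graphs and hidden Markov models have no v-structure. The collider $1\to3\leftarrow2$ has a v-structure but no bypass. The same holds for the instrumental variable graph with edges $Z\to X\to Y$, $U\to X$ and $U\to Y$. The front-door graph with edges $U\to X\to M\to Y$ and $U\to Y$ has the bypass $(U,Y,M)$. In these examples all variables are observed.

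For $k\ge2$, let $G_k$ be the graph on $2k+1$ vertices in which $1,\dots,k$ have no parents,
\[
\pa_{k+j}=\{1,\dots,k\}\setminus\{j\}\quad(j=1,\dots,k),\qquad \pa_{2k+1}=\{1,\dots,2k\}.
\]
It is transitive, so it has no bypass. Moreover, $s(G_k)=k-2$ and $\kappa(G_k)=2^{k-1}$.

\subsubsection{Influence diagrams}
The choice of a $G$-policy is a limited memory influence diagram in the sense of Lauritzen and Nilsson \cite{LN}. Our polynomial case is the standard backward induction, and we claim no novelty for it. Lemma \ref{lem:forget} is in the spirit of the removal of non-requisite observations in \cite{LN}. Hardness results for influence diagrams can be found in \cite{MCZ}. They allow the utilities to be chosen freely and do not classify individual graphs.

\subsubsection{Quadratic assignment and free games}
On the collider, the problem is a bilinear relative of quadratic assignment. Additive approximation in time $N^{O(\log N)}$ is known for dense quadratic assignment \cite{AFK,DGNN} and for games whose players receive independent questions \cite{AIM,BH,BCCF}. For such games it is essentially optimal under ETH \cite{AIM,Gol}. Multiplicative hardness of transport distances between graphs is studied in \cite{BGG}.

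The idea of responding to a sample comes from this line of work. In a general DAG, however, the vertices have overlapping information, and Theorem \ref{thm:tight} shows that time $N^{O(\log N)}$ is then unattainable under ETH. Our lower bounds borrow the inner product protocol of Aaronson and Wigderson \cite{AW}, which was brought into fine-grained hardness of approximation in \cite{ARW}, and the encoding of linear equations by shifts from \cite{OWWZ}. Lemma \ref{lem:finger} plays a role similar to that of the robustly self-ordered graphs of \cite{GW}.

\section{The complexity of $G$-bicausal transport}\label{sec:main}

By Remark \ref{rem:nested}, every DAG falls under exactly one case of the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a sorted DAG and $p\ge1$ an integer.
\begin{itemize}
\item[\rm(i)] If $G$ has no v-structure, $W^p_{G,p}$ and an optimal $G$-bicausal coupling can be computed in polynomial time.
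\item[\rm(ii)] If $G$ has a v-structure but no bypass, then for every $\eps\in(0,1)$, a $G$-bicausal coupling of cost at most $W^p_{G,p}+\eps$ can be computed in deterministic time
\begin{equation}\label{eq:time}
\exp\Big(O\big((\eps^{-2}\log N)^{\kappa(G)}\big)\Big).
\end{equation}
It is NP-hard to approximate $W^p_{G,p}$ within any constant factor. Under ETH, there is an $\eps>0$ such that for no $\gamma>0$ can $W^p_{G,p}$ be approximated within additive error $\eps$ in time $\exp(O((\log N)^{2-\gamma}))$.
\item[\rm(iii)] If $G$ has a bypass, then for every $\delta\in(0,1/110)$, it is NP-hard to distinguish $W_{G,p}\le\delta$ from $W_{G,p}\ge1/110$.
\end{itemize}
The algorithms in {\rm(i)} and {\rm(ii)} work for all local costs.
\end{theorem}

So under ETH, a polynomial-time additive approximation scheme exists precisely for graphs without v-structures, and a quasi-polynomial one precisely for graphs without bypasses. The exponent $\kappa(G)$ in \eqref{eq:time} cannot be replaced by a smaller function of $s(G)$.

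\begin{theorem}\label{thm:tight}
Assume ETH, and let $k\ge2$ and $p\ge1$ be integers. There is an $\eps>0$ such that for no $\gamma>0$ can $W^p_{G_k,p}$ be approximated within additive error $\eps$ in time $\exp(O((\log N)^{\kappa(G_k)-\gamma}))$.
\end{theorem}

Before proving the theorems, we derive the classification for the general bicausal problem of \cite[Definition 2.2]{CE}.

\begin{corollary}\label{cor:general}
Consider the $G$-bicausal transport problem with an arbitrary cost table $c\colon\prod_i\cZ_i\to[0,1]$.
\begin{itemize}
\item[\rm(i)] If any two vertices of $G$ are adjacent, it can be solved in polynomial time.
\item[\rm(ii)] If $G$ is transitive and has two non-adjacent vertices, all assertions of Theorem \ref{thm:main}(ii) hold with the optimal value in place of $W^p_{G,p}$.
\item[\rm(iii)] If $G$ is not transitive, there is an $\eps>0$ for which additive $\eps$-approximation is NP-hard.
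\end{itemize}
\end{corollary}

\begin{proof}
Let $G^+$ be $G$ with an additional vertex $n+1$ that is a child of all others. An arbitrary cost on $G$ is a local cost on $G^+$ with a one-point space at $n+1$. Conversely, given a local cost on $G^+$, we can optimize the coupling at $n+1$ for each $z_V$ by linear programming. After division by $n+1$, this gives a cost table on $G$.

Now $G^+$ has no v-structure if and only if any two vertices of $G$ are adjacent. If $G$ is transitive, so is $G^+$, and $G^+$ has no bypass. If $r\in\an_i\setminus\pa_i$ in $G$, then $(r,n+1,i)$ is a bypass of $G^+$. Since $s(G^+)=s(G)$, the corollary follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
We do not determine the optimal exponent for each individual graph of the middle regime. Under ETH it lies between $2$ and $\kappa(G)$, and it equals $\kappa(G)$ if $s(G)=0$ or $G=G_k$. We also do not treat the one-sided $G$-causal problem or graphs that grow with the input.
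\end{remark}

\section{Algorithms}\label{sec:alg}

\subsection{Backward induction}

\noindent\textbf{Proof of Theorem \ref{thm:main}(i).}
The kernel at $n$ affects only the term $c_n$. So it is optimal to minimize the expectation of $c_n(\cdot,z_{\pa_n})$ over $\cK_n(z_{\pa_n})$ separately for each $z_{\pa_n}$. The minimum is a function of $z_{\pa_n}$. If $\pa_n$ is empty, it is a constant. Otherwise, by \eqref{eq:perfect}, it can be added to $c_{n^-}$. Delete the vertex $n$ and repeat. This takes $n$ rounds, each consisting of polynomially many linear programs of polynomial size. \qed

\subsection{Forgetting ancestors}

Without a bypass, nothing is gained by letting a vertex see all its ancestors.

\begin{lemma}\label{lem:forget}
If $G$ has no bypass and the cost is local, every $G^*$-policy can be transformed in polynomial time into a $G$-policy of no greater cost.
\end{lemma}

\begin{proof}
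For $r\in V$, let $M_r$ be the set of descendants of $r$ that are not children of $r$. The absence of bypasses says that
\begin{equation}\label{eq:nobypass}
i\in M_r,\quad r\to w,\quad w\sim i\qquad\Longrightarrow\qquad w\in\an_i .
\end{equation}
In particular, $M_r$ contains the descendants of all its elements. A \emph{block} is a pair $(r,C)$, where $C$ is a connected component of $M_r$ for the relation $\sim$. Then $C$ also contains the descendants of its elements. Set
\[
A=\bigcap_{i\in C}\an_i,\qquad B=\Big(C\cup\bigcup_{i\in C}\an_i\Big)\setminus A .
\]
The sets $A$ and $A\cup B$ are ancestral, $r\in A$ and $C\subseteq B$. We note two facts.
\begin{itemize}
\item[(a)] \emph{A child $w$ of $r$ that meets some $i\in C$ lies in $A$.} By \eqref{eq:nobypass}, $w\in\an_i$. Hence $w$ meets every vertex that $i$ meets, and the conclusion spreads through $C$.
\item[(b)] \emph{$B\cap\de_r=C$.} A vertex of $B\cap\de_r$ meets a vertex of $C$. By (a) it is not a child of $r$, so it lies in $M_r$ and therefore in $C$.
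\end{itemize}

Call the block \emph{clean} if none of the kernels $\pi_i$, $i\in C$, depends on $z_r$. If all blocks are clean, the policy is a $G$-policy. To clean a block, note that the expectation of $\sum_{i\in C}c_i$ equals that of
\[
\Phi(z_A)=\sum_{z_B}\ \prod_{j\in B}\pi_j(z_j\mid z_{\an_j})\ \sum_{i\in C}c_i(z_i,z_{\pa_i}).
\]
Let $z_r^*(z_{A\setminus\{r\}})$ be the first minimizer of $\Phi$ in the variable $z_r$, for a fixed order on $\cZ_r$. Substitute it for $z_r$ in all kernels $\pi_i$, $i\in C$. The result is a $G^*$-policy, because $A\subseteq\an_i$ and $r\notin\pa_i$ for $i\in C$. By (b), $z_r$ enters $\Phi$ only through these kernels, so $\Phi$ is replaced by $\min_{z_r}\Phi$. Since $V\setminus C$ is ancestral, the expectations of the other cost terms do not change.

We clean the blocks in order of non-increasing $|C|$. It remains to show that cleaning $(r',C')$, with associated $A',B',\Phi'$, does not spoil a different clean block $(r,C)$ with $|C|\ge|C'|$. This is clear unless $C\cap C'\neq\emptyset$ and $r\in A'\setminus\{r'\}$. In that case $C'\subseteq\de_r$.

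Suppose $C'\not\subseteq C$. Since $C'$ is connected, some $w\in C'\setminus C$ meets a vertex of $C$. Then $w\notin M_r$, so $w$ is a child of $r$. By (a), $C\subseteq\de_w\subsetneq C'$, contradicting $|C|\ge|C'|$.

Hence $C'\subseteq C$, which implies $B'\subseteq B$. By (b), all descendants of $r$ in $B'$ belong to $C$. So neither the kernels nor the costs in $\Phi'$ involve $z_r$. Therefore $z^*_{r'}$ does not depend on $z_r$, and $(r,C)$ stays clean.
\end{proof}

\subsection{Elimination by sampling}

We need a class of problems that is closed under the elimination step. A \emph{nested problem} consists of a transitive DAG, a finite set $\cZ_j$ for each vertex, sets $\cK_j(z_{\pa_j})$ of probability vectors on $\cZ_j$, and a cost $c\colon\prod_j\cZ_j\to[0,1]$. Each vertex is of one of two types:
\begin{itemize}
\item at an \emph{ordinary} vertex, the sets $\cK_j$ are polytopes of couplings;
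\item an \emph{auxiliary} vertex has no children, and $\cK_j$ is the set of all Dirac measures.
\end{itemize}
Policies are defined as before, and the \emph{value} is the minimal cost of a policy. At an auxiliary vertex, a policy simply chooses $z_j$ as a function of $z_{\pa_j}$. So auxiliary vertices with the same parents can be merged into one by taking the product of their spaces.

Let $i$ be a vertex without children, $D=\pa_i$, and $q\ge1$ an integer. Let $B$ be the set of auxiliary vertices $j\ne i$ with $\pa_j\subseteq D$. Let $R$ be the set of vertices outside $D\cup B\cup\{i\}$. To \emph{eliminate $i$ with $q$ samples}, we delete $i$ and add, for each $j\in R$, an auxiliary vertex with
\begin{equation}\label{eq:new}
\text{parents } D\cap\pa_j\qquad\text{and state }\ a_j=(a_j^1,\dots,a_j^q)\in\cZ_j^q .
\end{equation}
The set $D\cap\pa_j$ is ancestral, so the new graph is transitive. Write $a^l=(a^l_j)_{j\in R}$. For each $(z_D,z_B,a)$, choose a minimizer $\beta(\cdot\mid z_D,z_B,a)$ of
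\[
\beta\ \mapsto\ \sum_{z_i}\beta(z_i)\,\frac1q\sum_{l=1}^q c(z_D,z_B,a^l,z_i)\qquad\text{over }\cK_i(z_D).
\]
The new cost is
\[
c'(z_D,z_B,z_R,a)=\sum_{z_i}\beta(z_i\mid z_D,z_B,a)\,c(z_D,z_B,z_R,z_i).
\]

\begin{lemma}\label{lem:elim}
Every policy of the new problem yields a policy of the old problem with the same cost. The new value exceeds the old one by at most $\sqrt{2\log(2|\cZ_i|)/q}$.
\end{lemma}

\begin{proof}
Under a policy of the new problem, $z_B$ and $a$ are functions of $z_D$. Inserting them into $\beta$ gives an admissible kernel at $i$. Together with the kernels at the other old vertices, it has the same cost.

For the second claim, let $\pi$ be optimal for the old problem. Under $\pi$, $z_B$ is a function of $z_D$. Given $z_D$, the variables $z_i$ and $z_R$ are independent, and $z_R$ has law $\prod_{j\in R}\pi_j$. Let $\bar c(z_D,z_i)$ be the integral of $c(z_D,z_B,\cdot,z_i)$ with respect to this law.

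For $j\in R$, choose a map $\phi_j$ such that $\phi_j(z_{\pa_j},U)$ has law $\pi_j(\cdot\mid z_{\pa_j})$ for $U$ uniform on $[0,1]$. Take independent uniform seeds $U_j^l$ and define recursively
\[
a_j^l=\phi_j\big(z_{\pa_j\cap D},\,a^l_{\pa_j\cap R},\,U_j^l\big),\qquad j\in R,\quad l=1,\dots,q .
\]
By transitivity and induction, for fixed seeds $a_j^l$ depends only on $z_{D\cap\pa_j}$. So every value of the seeds, together with $(\pi_j)_{j\ne i}$, defines a policy of the new problem.

For fixed $z_D$, the vectors $a^1,\dots,a^q$ are independent with the conditional law of $z_R$. Set
\[
\Delta(z_D)=\max_{z_i}\Big|\frac1q\sum_{l=1}^q c(z_D,z_B,a^l,z_i)-\bar c(z_D,z_i)\Big| .
\]
Hoeffding's lemma and the usual maximal inequality give $\bE\,\Delta(z_D)\le\sqrt{\log(2|\cZ_i|)/(2q)}$, where the expectation is over the seeds. By the minimality of $\beta$,
\[
\sum_{z_i}\beta(z_i\mid z_D,z_B,a)\,\bar c(z_D,z_i)\le\sum_{z_i}\pi_i(z_i\mid z_D)\,\bar c(z_D,z_i)+2\Delta(z_D).
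\]
The left side is the conditional cost of the new policy given $z_D$. Averaging over $z_D$ and the seeds shows that some value of the seeds achieves the claimed bound.
\end{proof}

The samples appear only in this proof. The elimination itself is deterministic and does not need to know $\pi$.

\begin{proposition}\label{prop:alg}
If $G$ has no bypass and the cost is local, an $\eps$-optimal $G$-policy can be computed in time \eqref{eq:time}.
\end{proposition}

\begin{proof}
Every $G$-policy is a $G^*$-policy. So by Lemma \ref{lem:forget}, it suffices to find an $\eps$-optimal $G^*$-policy. After dividing the cost and $\eps$ by $n$, this is a nested problem on $G^*$ in which all vertices are ordinary.

\emph{The algorithm.} List the subsets $D\subseteq V$ in order of non-increasing cardinality. For each $D$ in turn, eliminate the ordinary vertices with parent set $D$ one after the other. Then merge the auxiliary vertices with parent set $D$, if there are any, and eliminate the merged vertex.

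When $D$ is treated, every remaining parent set equals $D$ or comes later in the list. This follows by induction from \eqref{eq:new}: a new parent set is contained in $D$, and it is strictly contained in $D$ at the elimination of the merged vertex. In particular, no remaining parent set strictly contains $D$. By transitivity, the vertices to be eliminated therefore have no children.

There are at most $J=n+2^n$ eliminations, and each at most doubles the number of vertices. At the end no vertex is left. Put $\lambda_j=\eps^{-2}\log(2|\cZ_j|)$ and eliminate $i$ with $q=\lceil2J^2\lambda_i\rceil$ samples. By Lemma \ref{lem:elim}, each step loses at most $\eps/J$. Undoing the steps yields an $\eps$-optimal policy.

\emph{The running time.} Let $s=s(G)$ and $\lambda=\eps^{-2}\log N$. Ordinary vertices satisfy $\lambda_j=O(\lambda)$. We claim that an auxiliary vertex $j'$ with $r$ parents satisfies
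\begin{equation}\label{eq:count}
r\le s\qquad\text{and}\qquad\lambda_{j'}=O\big(\lambda^{2^{s+1-r}}\big).
\end{equation}
Merging preserves this, since the number of vertices is bounded. Suppose $j'$ is created from $j\in R$ at the elimination of $i$. Then $\lambda_{j'}\le q\lambda_j=O(\lambda_i\lambda_j)$.

If $i$ and $j$ are both ordinary, neither is an ancestor of the other, and $r=|\an_i\cap\an_j|\le s$. If $i$ is auxiliary, then $D\cap\pa_j\subsetneq D$, as noted above. If $j$ is auxiliary, then $D\cap\pa_j\subsetneq\pa_j$, because $j\notin B$. So each auxiliary vertex among $i,j$ has at least $r+1$ parents. By induction, in all cases $r\le s$ and both $\lambda_i$ and $\lambda_j$ are $O(\lambda^{2^{s-r}})$. This proves \eqref{eq:count}.

Hence all tables have $\exp(O(\lambda^{\kappa(G)}))$ entries. Each minimization is either a linear program over a polytope of couplings from the input or a search through $\cZ_i$. We choose extreme points as minimizers. Their coordinates are integer combinations of input probabilities, so all entries of the cost tables have bit length polynomial in $N$.
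\end{proof}

\section{Lower bounds}\label{sec:lower}

We describe models by abstract finite states, each with a rational \emph{reading} in $[0,1]$. The cost at a vertex is the $p$-th power of the distance between the two readings. Different states may have the same reading. To obtain genuine models on $[0,1]^n$, move the readings by at most $\eta$ so that they become distinct, and identify each state with its reading. The policies stay the same, and by Minkowski's inequality $W_{G,p}$ changes by at most $2n\eta$. Since $\eta$ can be exponentially small in $N$, this preserves all gaps below.

Unless specified otherwise, readings are $0$ and vertices have a single state. A prime marks a variable of the model $\nu$. Note that the coupling at a vertex is forced if one of its two mechanisms is deterministic.

\subsection{NP-hardness}

For a list $S$ of linear equations over $\bF_2$, let $u(S)$ be the smallest fraction of equations violated by an assignment. We call $S$ \emph{tripartite} if its variables are divided into three classes and each equation $e$ has the form $v_{e,1}+v_{e,2}+v_{e,3}=b_e$ with $v_{e,j}$ in class $j$.

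\begin{lemma}\label{lem:lin}
For every $\delta>0$, a 3SAT formula with $\ell$ clauses can be transformed in polynomial time into a tripartite system $S$ with $m\le\ell^{1+o(1)}$ equations such that $u(S)\le\delta$ if the formula is satisfiable, and $u(S)\ge1/7$ otherwise.
\end{lemma}

\begin{proof}
We may assume $\delta\le1/14$. H\aa stad's theorem \cite{Has}, in the almost-linear form of Moshkovitz and Raz \cite{MR}, gives a system $S_0$ of this size with three variables per equation, such that $u(S_0)\le\delta$ and $u(S_0)\ge1/2-\delta$ in the two cases. Take three copies of each variable, one in each class. Replace each equation by the three equations obtained by assigning its variables cyclically to the classes. Clearly $u(S)\le u(S_0)$. If an assignment satisfies all three, the sums of the three copies of the variables satisfy the original equation. So $u(S)\ge u(S_0)/3$.
\end{proof}

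Suppose $g$ assigns a bit to every variable, and $f$ assigns to every equation $e$ one of its solutions $f(e)\in\bF_2^3$. Then
\begin{equation}\label{eq:inc}
\#\{(e,j): f(e)_j\ne g(v_{e,j})\}\ \ge\ m\,u(S),
\end{equation}
and equality holds for a suitable pair $(f,g)$. We call $\beta\in\bF_2^3$ \emph{even} if $\beta_1+\beta_2+\beta_3=0$.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:main}(iii).}
Let $(r,w,i)$ be a bypass. Choose a directed path from $r$ to $i$. It has an interior vertex, since $r\notin\pa_i$. Choose a second path that starts with $r\to w$ and ends at the first descendant $d$ of $i$ on it. Such a path exists because $w\sim i$ and $w\notin\an_i\cup\{i\}$. After $r$, it avoids $\an_i\cup\{i\}$. Choose a third path from $i$ to $d$. The three paths share only endpoints. The only parents of $i$ on them are interior vertices of the first path.

Let $(e,j)$ be uniform and $v=v_{e,j}$. The two models are as follows.
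\begin{itemize}
\item Under $\mu$, the state of $r$ is $(v,\alpha)$, where $\alpha$ is an independent uniform bit. Under $\nu$ it is a uniform pair $(j',\alpha')\in\{1,2,3\}\times\bF_2$.
\item Under $\mu$, the first interior vertex of the first path draws $e$ from its conditional law given $v$, and the later interior vertices copy $e$. Under $\nu$ these vertices have a single state.
\item Under $\mu$, the state of $i$ is a uniform solution $\beta$ of $e$. Under $\nu$ it is a uniform even vector $\beta'$.
\item In both models, the interior vertices of the second and third paths copy the states of $r$ and $i$, respectively.
\item The state of $d$ is $(j,\alpha+\beta_j)$ under $\mu$, where $j$ is the class of $v$. Under $\nu$ it is $(j',\alpha'+\beta'_{j'})$. These six states have the readings $0,\frac15,\dots,1$.
\end{itemize}

Take $(f,g)$ with equality in \eqref{eq:inc}. The choices $j'=j$, $\alpha'=\alpha+g(v)$ and $\beta'=\beta+f(e)$ define a $G$-policy. Under it the states of $d$ differ with probability $u(S)/3$.

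Conversely, consider any $G$-policy. Only the couplings at $r$ and $i$ are not forced, and the kernel at $i$ depends only on $e$. So given $(v,e)$, the bit $\alpha+\alpha'$ and the vector $\beta+\beta'$ are independent. The law of the first depends only on $v$. The law of the second depends only on $e$ and is supported on the solutions of $e$. Draw $g(v)$ and $f(e)$ independently from these laws, for all $v$ and $e$. Then \eqref{eq:inc} gives
\[
\bP[\alpha+\alpha'\ne(\beta+\beta')_j]\ge u(S)/3 .
\]
On this event the states of $d$ differ. Therefore
\[
5^{-p}\,u(S)/3\ \le\ W^p_{G,p}(\mu,\nu)\ \le\ u(S)/3 .
\]
By Lemma \ref{lem:lin}, $W_{G,p}$ is arbitrarily small for satisfiable formulas and at least $1/105$ for unsatisfiable ones. \qed

\begin{proposition}\label{prop:factor}
If $G$ has a v-structure, it is NP-hard to approximate $W^p_{G,p}$ within any constant factor.
\end{proposition}

\begin{proof}
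Let $r\to d\leftarrow i$ with $r$ and $i$ non-adjacent. Let $S$ be tripartite with $m$ equations and $m_0$ variables. Number both from $1$, and put $K=\max\{m,m_0\}$. Under $\mu$:
\begin{itemize}
\item $r$ has a uniform state $(v,\alpha)$, where $v$ is a variable and $\alpha$ a bit, with reading $v/K$;
\item $i$ has state $(e,\beta)$, where $e$ is a uniform equation and $\beta$ a uniform solution of $e$, with reading $e/K$;
\item $d$ has reading $1/K$ if $v=v_{e,j}$ and $\alpha+\beta_j=1$ for some $j$, and reading $0$ otherwise.
\end{itemize}
The model $\nu$ is the same, except that $\beta'$ is a uniform even vector.

Under any policy the couplings at $r$ and $i$ are independent. As above, \eqref{eq:inc} shows that with probability at least $u(S)/m_0$, there is a $j$ with $v=v_{e,j}$ and $\alpha+\alpha'\ne(\beta+\beta')_j$. On this event the readings differ by at least $1/K$ at one of $r,i,d$. The policy $v'=v$, $e'=e$, $\alpha'=\alpha+g(v)$, $\beta'=\beta+f(e)$ with an optimal pair $(f,g)$ attains the resulting bound. So $W^p_{G,p}=K^{-p}u(S)/m_0$, and the claim follows from Lemma \ref{lem:lin}.
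\end{proof}

\subsection{Linear games with short answers}

Let $\bF$ be a finite field of characteristic $2$.

\begin{definition}
A \emph{$k$-player game} $\Gamma$ with answer length $L$ and $h$ equations consists of finite sets $T_1,\dots,T_k$ and, for every $t\in T=T_1\times\dots\times T_k$, a linear map $\Lambda_t\colon(\bF^L)^k\to\bF^h$ and a vector $b_t\in\bF^h$. Player $j$ sees $t_{-j}$, that is, all coordinates except $t_j$. A strategy consists of maps $t_{-j}\mapsto f_j(t_{-j})\in\bF^L$. It \emph{fails} at $t$ if $\Lambda_t(f_1(t_{-1}),\dots,f_k(t_{-k}))\ne b_t$. We write $\loss(\Gamma)$ for the smallest probability of failure when $t$ is uniform.
\end{definition}

The answer length can always be increased by adding unused coordinates. We need the following case of the bivariate testing theorem of Polishchuk and Spielman \cite{PS}.

\begin{lemma}\label{lem:PS}
Let $|\bF|\ge8L$, and let $R,C\colon\bF^2\to\bF$ be such that all $R(x,\cdot)$ and all $C(\cdot,y)$ are polynomials of degree less than $L$. If $R$ and $C$ differ on a fraction $\theta<1/16$ of $\bF^2$, there is a polynomial $P$ of degree less than $L$ in each variable that differs from $R$ on a fraction at most $2\theta$.
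\end{lemma}

Two distinct polynomials of degree less than $L$ differ on at least $7/8$ of $\bF$. So for every value of $\theta$, there is such a $P$ with
\begin{equation}\label{eq:rows}
\bP_x[R(x,\cdot)\ne P(x,\cdot)]\le16\,\theta ,
\end{equation}
the case $\theta\ge1/16$ being trivial. The next lemma is the counterpart of Lemma \ref{lem:elim}.

\begin{lemma}\label{lem:sqrt}
Let $\Gamma$ be a $k$-player game with answer length $L^2$ and $h$ equations, and let $|\bF|\ge8L$. In time polynomial in $|T|$, $|\bF|^k$ and $h$, one can construct a $(k+1)$-player game $\Gamma'$ on the sets $T_1\times\bF,\dots,T_k\times\bF,\bF$, with answer length $(k+2h)L$ and $k+2h$ equations, such that
\[
\loss(\Gamma)/(24k)\le\loss(\Gamma')\le\loss(\Gamma).
\]
\end{lemma}

\begin{proof}
Identify the answers in $\Gamma$ with polynomials $P_j(X,Y)$ of degree less than $L$ in each variable. Identify univariate polynomials of degree less than $L$ with vectors in $\bF^L$. Fix $U\subseteq\bF$ with $|U|=L$. The map $P\mapsto(P(u,\cdot))_{u\in U}$ is a linear isomorphism onto $(\bF^L)^U$. So the equations at $t$ can be written as
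\begin{equation}\label{eq:old}
\sum_{u\in U}\sum_{j=1}^k\big\langle w^g_{t,j}(u),P_j(u,\cdot)\big\rangle=b_t^g,\qquad g=1,\dots,h,
\end{equation}
with vectors $w^g_{t,j}(u)\in\bF^L$. By interpolation, we extend each $w^g_{t,j}$ to a vector of polynomials in $X$ of degree less than $L$.

Denote the coordinates of $\Gamma'$ by $(t_1,y_1),\dots,(t_k,y_k),x$. Player $j\le k$ answers with a polynomial $\rho_j$ of degree less than $L$. Player $k+1$, who sees $(t,y)$ but not $x$, answers with polynomials $\chi_1,\dots,\chi_k$ of degree less than $L$ and $\sigma_1,\dots,\sigma_h$ of degree less than $2L$. The equations are
\begin{align}
\rho_j(y_j)&=\chi_j(x), && j=1,\dots,k,\label{eq:a}\\
\sigma_g(x)&=\textstyle\sum_j\langle w^g_{t,j}(x),\rho_j\rangle, && g=1,\dots,h,\label{eq:b}\\
\textstyle\sum_{u\in U}\sigma_g(u)&=b^g_t, && g=1,\dots,h.\label{eq:c}
\end{align}
They are linear in the answers. Given a strategy $(P_j)$ for $\Gamma$, take $\rho_j=P_j(x,\cdot)$, $\chi_j=P_j(\cdot,y_j)$ and
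\begin{equation}\label{eq:sigma}
\sigma_g(X)=\sum_j\big\langle w^g_{t,j}(X),P_j(X,\cdot)\big\rangle .
\end{equation}
Then \eqref{eq:a} and \eqref{eq:b} always hold, and \eqref{eq:c} is \eqref{eq:old}. This proves the upper bound.

Now take a strategy for $\Gamma'$ that fails with probability $\theta$. Fix $j\le k$ and $(t_{-j},y_{-j})$. Choose $t_j$ so as to minimize the probability over $(x,y_j)$ that the $j$-th equation of \eqref{eq:a} fails. The polynomial $\rho_j$ then depends only on $x$, and $\chi_j$ only on $y_j$. Applying \eqref{eq:rows} to $R(x,y_j)=\rho_j(y_j)$ and $C(x,y_j)=\chi_j(x)$ gives a polynomial $P_j$, which depends only on $(t_{-j},y_{-j})$. Since $\rho_j$ does not depend on $(t_j,y_j)$, averaging and summing over $j$ yields
\[
\bP[\rho_j\ne P_j(x,\cdot)\text{ for some }j]\le16k\theta .
\]

For every fixed $y$, the $P_j$ form a strategy for $\Gamma$. So \eqref{eq:old} fails for some $g$ on a fraction at least $\loss(\Gamma)$ of the pairs $(t,y)$. For such a pair, either \eqref{eq:c} fails, or $\sigma_g$ differs from the polynomial on the right side of \eqref{eq:sigma}. In the second case the two polynomials differ at a fraction at least $3/4$ of the points $x$. At each such point, \eqref{eq:b} fails or $\rho_j\ne P_j(x,\cdot)$ for some $j$. Hence $\frac34\loss(\Gamma)\le(1+16k)\theta$, which gives the lower bound.
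\end{proof}

\begin{corollary}\label{cor:game}
For every $k\ge2$ there is a $\gamma_k>0$ with the following property. A tripartite system $S$ with $m$ equations can be transformed in polynomial time into a $k$-player game $\Gamma$ with $|\bF|=O(m)$, $|T|=m^{O(1)}$, $h=O(1)$ and $L=O(m^{1/2^{k-1}})$ such that $\gamma_k\,u(S)\le\loss(\Gamma)\le u(S)$.
\end{corollary}

\begin{proof}
Let $|\bF|$ be a power of $2$ between $Cm$ and $2Cm$, for a large constant $C$ depending on $k$. Regard $S$ as a one-player game: $t_1$ is an equation, and the player sees nothing and answers with an assignment in $\bF^{3m}$. Its loss is $u(S)$. Indeed, an $\bF_2$-linear map $\bF\to\bF_2$ that fixes $1$ turns an assignment over $\bF$ into one over $\bF_2$ and preserves every satisfied equation. Now apply Lemma \ref{lem:sqrt} $k-1$ times, each time rounding the answer length up to a square.
\end{proof}

\subsection{From games to causal models}

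A real-valued variable has only boundedly many well-separated readings. So it cannot display $t$ or the outcome of a test. We compress both to single bits with the following lemma, which is proved in Appendix \ref{app}.

Let $\Omega=\Omega_0^k$, where $\Omega_0$ is a finite vector space over $\bF_2$. A map from $\Omega$ to an $\bF_2$-vector space is \emph{split} if it is a sum of $k$ maps, the $j$-th of which does not depend on $\omega_j$.

\begin{lemma}\label{lem:finger}
Fix $k\ge2$ and $\theta>0$. Given $r\ge1$, one can find in time $\exp(O(r^{k+1}))$ a space $\Omega_0$ with $|\Omega_0|=O(r)$ and a map $H\colon\Omega\times\bF_2^r\to\bF_2$ with the following property. For all split maps $\omega'\colon\Omega\to\Omega$ and $x,x'\colon\Omega\to\bF_2^r$, and $\omega$ uniform on $\Omega$,
\[
\bP[(\omega,x)\ne(\omega',x')]\le12\,\bP[H(\omega,x)\ne H(\omega',x')]+\theta .
\]
\end{lemma}

\begin{proposition}\label{prop:eth}
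Let either $G=G_k$, or $k=2$ and $G$ be any DAG with a v-structure. Under ETH, there is an $\eps>0$ such that for no $\gamma>0$ can $W^p_{G,p}$ be approximated within additive error $\eps$ in time $\exp(O((\log N)^{2^{k-1}-\gamma}))$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the game obtained from a 3SAT formula by Lemma \ref{lem:lin} and Corollary \ref{cor:game}. Then $\loss(\Gamma)\le\delta$ if the formula is satisfiable, and $\loss(\Gamma)\ge\gamma_k/7$ otherwise. Choose $r=O(\log m)$ so that $\bF^h$ embeds $\bF_2$-linearly in $\bF_2^r$, and so that $t$ can be written as an element of $\bF_2^r$ by concatenating binary codes of the $t_j$. Take $H$ from Lemma \ref{lem:finger} with $13\theta=\gamma_k/14$.

\emph{The models.} In both models we use independent uniform variables
\[
\tau_j=(t_j,\omega_j)\in T_j\times\Omega_0,\qquad\alpha_j\in\bF^L,\qquad j=1,\dots,k .
\]
In $G_k$, the state of vertex $j$ is $\tau_j$, the state of vertex $k+j$ is $\alpha_j$, and $d=2k+1$. In the case of a v-structure, the two non-adjacent vertices have the states $(\tau_2,\alpha_1)$ and $(\tau_1,\alpha_2)$, and $d$ is their common child. The state of $d$ is
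\[
\big(H(\omega,t),\,H(\omega,\Lambda_t\alpha+b_t)\big)\ \text{ under }\mu,\qquad
\big(H(\omega',t'),\,H(\omega',\Lambda_{t'}\alpha')\big)\ \text{ under }\nu .
\]
These four states have the readings $0,\frac13,\frac23,1$.

\emph{Upper bound.} If $f$ is an optimal strategy for $\Gamma$, then $\tau'=\tau$ and $\alpha_j'=\alpha_j+f_j(t_{-j})$ define a $G$-policy. The states of $d$ agree whenever $f$ does not fail. So $W^p_{G,p}\le\loss(\Gamma)$.

\emph{Lower bound.} Take any $G$-policy, and let $\Delta$ be the probability that the states of $d$ differ. The policy can be realized with random seeds, independent of $\tau$, such that $\tau_j'$ is a function of $\tau_j$ and the seeds, and $(\alpha_j,\alpha_j')$ is a function of $\tau_{-j}$ and the seeds. Fix the seeds so that the states of $d$ differ for a fraction at most $\Delta$ of all $\tau$.

For fixed $t$, the following functions of $\omega$ are split:
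\[
\omega,\qquad\omega',\qquad t,\qquad t',\qquad x=\Lambda_t\alpha+b_t,\qquad x'=\Lambda_t\alpha' .
\]
For the first four, this is because each block of coordinates depends on at most one $\omega_j$, and $k\ge2$. For the last two, it is because $\Lambda_t$ is linear. Note that $x'$ is defined with $t$ rather than $t'$.

Apply Lemma \ref{lem:finger} to $(\omega',t,t')$ and average over $t$. This gives $\bP[\tau\ne\tau']\le12\Delta+\theta$. On $\{\tau=\tau'\}$, the second bits at $d$ are $H(\omega,x)$ and $H(\omega,x')$. So the lemma applied to $(\omega,x,x')$ gives
\[
\bP[x\ne x']\le12\big(\Delta+\bP[\tau\ne\tau']\big)+\theta\le156\Delta+13\theta .
\]
For every fixed $\omega$, the maps $f_j=\alpha_j+\alpha_j'$ form a strategy for $\Gamma$, and it fails exactly when $x\ne x'$. Hence $\loss(\Gamma)\le156\Delta+13\theta$. For unsatisfiable formulas we conclude that
\[
W^p_{G,p}\ge c_0:=3^{-p}\gamma_k/(14\cdot156).
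\]

\emph{Conclusion.} Take $\delta=\eps=c_0/4$. An $\eps$-approximation of $W^p_{G,p}$ then decides satisfiability. Put $\kappa=2^{k-1}$. For a formula with $\ell$ clauses, the instance satisfies
\[
\log N=O(L\log|\bF|+\log m)\le\ell^{1/\kappa+o(1)} .
\]
It is constructed in time $\exp(\ell^{1/\kappa+o(1)})$, including the search for $H$. An algorithm with running time $\exp(O((\log N)^{\kappa-\gamma}))$ would therefore decide 3SAT in time $2^{o(\ell)}$.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{thm:main}(ii) and \ref{thm:tight}.}
Theorem \ref{thm:main}(ii) follows from Propositions \ref{prop:alg} and \ref{prop:factor} and from Proposition \ref{prop:eth} with $k=2$. Theorem \ref{thm:tight} is Proposition \ref{prop:eth} for $G=G_k$. \qed

\appendix
\section{One-bit fingerprints}\label{app}

\noindent\textbf{Proof of Lemma \ref{lem:finger}.}
Let $K=|\Omega_0|$ and
\[
H(\omega,x)=h_0(\omega)+\langle h_1(\omega),x\rangle ,
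\]
where all $h_0(\omega)\in\bF_2$ and $h_1(\omega)\in\bF_2^r$ are independent and uniform. Fix split maps $\omega',x,x'$. Let $Q$ be the set of $\omega$ with $(\omega,x)\ne(\omega',x')$. If $|Q|\le\theta K^k$, there is nothing to prove, so assume $|Q|>\theta K^k$.

Order $\Omega$ linearly, and divide $Q$ into three parts according to whether $\omega'=\omega$, $\omega'<\omega$ or $\omega'>\omega$. On each part, the bits $H(\omega,x)+H(\omega',x')$ are independent and uniform. On the first part they equal $\langle h_1(\omega),x+x'\rangle$ with $x\ne x'$. On the second part, condition on $h_1$ and reveal the values of $h_0$ in increasing order; the bit at $\omega$ contains the fresh term $h_0(\omega)$. On the third part, use decreasing order.

One part has at least $|Q|/3$ elements. By Hoeffding's inequality, the probability that fewer than $|Q|/12$ of its bits equal $1$ is at most $\exp(-|Q|/24)\le\exp(-\theta K^k/24)$. The number of triples of split maps is at most
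\[
2^{\,kK^{k-1}(k\log_2K+2r)} .
\]
Let $K$ be the smallest power of $2$ above $Cr$, where $C$ is a large constant depending on $k$ and $\theta$. Then the union bound is less than $1$, so a suitable pair $(h_0,h_1)$ exists. There are $2^{(r+1)K^k}$ pairs, and testing each of them against all triples takes total time $\exp(O(r^{k+1}))$. \qed

\end{document}
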